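\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Q{{\mathcal Q}}
\def\U{{\mathcal U}}
\def\E{{\mathcal E}}
\def\C{{\mathcal C}}
\def\O{{\mathcal O}}
\def\Z{{\mathcal Z}}
\def\RR{{\mathcal R}}
\def\R{{\mathbb R}}
\def\g{{\bf g}}
\def\ve{\varepsilon}
\def\bQ{\overline{\mathcal Q}}
\def\bnu{\bar\nu}
\def\inter{\operatorname{int}}
\def\proof{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title{\bf On the Global Controllability of Non Holonomic Systems\\ by Active Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a conservative mechanical system with bracket generating non-holonomic constraints, steered by prescribing $M$ of its coordinates. The free dynamics need not be recurrent. We prove that $M$ generic active constraints can nevertheless steer every state exactly to every other state, with arbitrarily small forces. The assumptions are that no free motion is a singular curve, and that $M$ is at least the largest geometric multiplicity of an eigenvalue of the stiffness matrix at an equilibrium. For a generic confining potential and $\nu$ non-holonomic constraints it suffices that $\nu\le M(M+3)/2$, whatever the number of degrees of freedom. For Chaplygin systems and for the Roller Racer, with a generic potential, any one active constraint is enough. On a compact manifold one active constraint is enough for every $\nu$, after a $\C^1$-small change of the potential.
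\end{abstract}

\section{Introduction}

A mechanical system can be steered by prescribing some of its coordinates as functions of time. Such {\it active constraints} were introduced in \cite{AB, Marle}, and their use for stabilization and controllability was studied in \cite{BR, BW}. Bressan, Han and Rampazzo \cite{BHR} extended the model to systems with $\nu$ additional non-holonomic constraints $\dot q\in\Gamma$. They derived the equations of motion and showed, on the example of the Roller Racer, that the terms quadratic in the derivative of the control produce locomotion. This leads to the basic question of whether the system can be steered from an arbitrary position and velocity to any other.

When all admissible velocities are actuated, the question reduces to the Chow--Rashevskii theorem, see \cite{BRM}. With fewer actuators, two kinds of results are available. The first consists of Lie bracket tests for controllability in small time. We refer to \cite{BL, CM, Lewis} for mechanical systems near rest, and to \cite{BP} for a recent global test. Here the quadratic brackets are obstructions, and they have to be compensated. The second kind of result goes back to Lobry \cite{Lobry} and Bonnard \cite{Bonnard}. It yields global controllability from recurrence or volume preservation, see also \cite{Hairer, KS, MK, Sar}. This is well suited to holonomic systems. However, a non-holonomic system generally has no smooth invariant measure, and can have attractors on its energy levels. The resulting obstructions are real: on level ground, and with a restricted steering angle, a Roller Racer which has been set in motion cannot be stopped \cite{KT}.

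The purpose of this paper is to show that these obstructions disappear in the presence of a generic potential, and that very few actuators are then needed. Let $\Gamma$ be bracket generating and let the potential $V$ be confining. In each of the following cases we prove that $M$ active constraints steer every state exactly to every other state, using forces smaller than any given $\delta>0$.

\begin{itemize}
\item[(a)] No free motion is a singular curve of $\Gamma$, the active constraints are generic, and $M\ge\mu$. Here $\mu$ is the largest geometric multiplicity of an eigenvalue of the stiffness matrix at an equilibrium (Theorem \ref{main}). This is a global, nonlinear counterpart of the classical count of inputs for a linear system. The statement is false for $M=\mu-1$.
\item[(b)] The potential and the active constraints are generic, and $\nu\le M(M+3)/2$ (Theorem \ref{generic}). For instance, one actuator suffices for a ball which rolls on a plane and carries any number of unactuated pendulums.
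\item[(c)] The potential is generic, the active constraints are arbitrary, and the system either is of Chaplygin type, or has $M>\nu$, or has just one unactuated velocity, like the Roller Racer (Theorem \ref{given}).
\item[(d)] The configuration manifold is compact, $\nu$ and the active constraints are arbitrary, and the potential is generic within a set which is open and dense in the $\C^1$ topology (Theorem \ref{c1}). One can take $M=1$.
\end{itemize}
We do not know whether (b) remains true for $M=1$ and every $\nu$, in the $\C^\infty$ topology.

The outline of the proof is a familiar one: lower the energy as in \cite{JQ}, stop the system near an equilibrium, and reverse time (see for example \cite{EJ}). The difficulty lies in the second step. The equilibria typically form a manifold of dimension $\nu$. The rank condition which allows one to stop the system can fail, in a stable way, on a subset of codimension $M$. A damped motion may converge to this subset, and a change of the actuators moves both the subset and the limit. Our main observation, Proposition \ref{unavoid}, is that there is a {\it countable set of equilibria, determined by the free dynamics alone}, which the closure of every reachable set must meet. The actuators can then be put in general position with respect to these equilibria.

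Section 2 describes the setting. Sections 3 and 4 reduce controllability to a local problem at countably many equilibria. The four theorems are proved in Sections 5 to 7. The last section treats two examples, which also show the limits of the results.

\section{Non holonomic systems steered by small forces}

\subsection{General setting}

We use the framework of \cite{BHR}, and allow for a symmetry group. All data are of class $\C^\infty$.

\begin{itemize}
\item[{\bf 1)}] $\Q$ is a connected manifold of dimension $N+M$, with kinetic metric $\g$. The distribution $\Gamma\subseteq T\Q$ has rank $r=N+M-\nu$ and is {\it bracket generating}: its sections and their iterated Lie brackets span every tangent space.

\item[{\bf 2)}] A Lie group $G$ acts freely and properly on $\Q$ and preserves $\g$ and $\Gamma$. No nonzero vector of $\Gamma$ is tangent to an orbit. We set
$$\bQ\doteq\Q/G,\qquad\qquad \bnu\doteq\nu-\dim G .$$
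Thus $\Gamma$ projects to a bracket generating distribution on $\bQ$, of rank $r$ and corank $\bnu$. The basic case is that of the trivial group, where $\bnu=\nu$. A discrete group accounts for periodic potentials. The case $\bnu=0$ is that of {\it Chaplygin systems}.

\item[{\bf 3)}] The potential $V$ is $G$-invariant and {\it confining}: its sublevel sets in $\bQ$ are compact. This is automatic if $\bQ$ is compact.

\item[{\bf 4)}] The active constraints are given by a $G$-invariant map $\pi=(u^1,\dots,u^M):\Q\to\U$, where $M\ge1$ and $\U$ is a product of lines and circles. We assume the transversality condition of \cite{BHR}:
\begin{equation}\label{transv}
\ker D\pi(q)+\Gamma_q=T_q\Q\qquad\hbox{for all } q\in\Q .
\end{equation}
\end{itemize}

We regard $V$ and $\pi$ also as maps on $\bQ$, and use the Whitney $\C^\infty$ topology. The potentials in 3) and the maps in 4) then form open subsets of Baire spaces \cite{Hirsch}. A property is {\it generic} if it holds on a countable intersection of open dense sets.

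\subsection{Equations of motion}

A {\it state} is a point $x=(q,\dot q)$ of the total space of $\Gamma$. Cover $\bQ$ by countably many open sets over which $\Gamma$ has a $G$-invariant orthonormal frame $X_1,\dots,X_r$. We identify a vector of $\Gamma$ with its components, and write
$$\nabla V\doteq(X_iV)_i\in\R^r,\qquad\qquad B\doteq(X_iu^\alpha)_{i,\alpha}\in\R^{r\times M}.$$
By (\ref{transv}), $B$ has rank $M$. Its first column will be called $b$.

By d'Alembert's condition, the constraint reaction is the sum of a covector annihilating $\Gamma$ and a covector $\sum f_\alpha\,du^\alpha$. Projecting Newton's equation on $\Gamma$ we obtain
\begin{equation}\label{eq}
\dot q=\sum_{i=1}^r v_iX_i(q),\qquad\qquad \dot v=-\gamma(q,v)-\nabla V(q)+B(q)f ,
\end{equation}
where $\gamma$ is a quadratic form in $v$ and $v\cdot\gamma(q,v)=0$. A solution of (\ref{eq}) is the motion produced by the active constraint $u(t)=\pi(q(t))$, and $f(t)\in\R^M$ is the force which implements this constraint. We may therefore take $f$ as the control.

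Solutions with $f=0$ are called {\it free motions}. They preserve the energy
$$H(q,v)\doteq\tfrac12|v|^2+V(q).$$
The sublevel sets of $H$ are compact modulo $G$, so the free flow $\varphi_t$ is complete. A state is {\it at rest} if $v=0$. The set of {\it equilibria} is
$$\E\doteq\{(q,0)\,;\ \nabla V(q)=0\}.$$
At $z\in\E$ we define the {\it stiffness matrix} $K(z)$ by $K_{ij}=X_jX_iV$. A change of frame replaces it by a conjugate matrix. Since $dV$ need only vanish on $\Gamma$, the matrix $K$ is in general not symmetric. We set
\begin{equation}\label{mu}
\mu\doteq\max\big\{\dim_{\mathbb C}\ker(K(z)-\kappa I)\,;\ z\in\E,\ \kappa\in{\mathbb C}\big\}.
\end{equation}

Fix $\delta>0$. A control is {\it admissible} if $\|f\|_{L^\infty}<\delta$. We write $x\to y$ if some admissible control steers $x$ to $y$ in finite time, and set $R(x)\doteq\{y\,;\ x\to y\}$.

\begin{definition}
The system is {\em $\delta$-controllable} if $x\to y$ for all states $x,y$. It is {\em controllable by small forces} if it is $\delta$-controllable for every $\delta>0$.
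\end{definition}

The states here are not reduced modulo $G$. Controllability implies that any two points of $\Q$ are joined by a curve tangent to $\Gamma$. Hence, for analytic $\Gamma$, the bracket generating assumption is necessary.

\section{Reduction to a stopping problem}

We say that $x$ {\it can be stopped} if $R(x)$ contains a state at rest. This state need not be an equilibrium.

\begin{definition}
The system is {\em regular} if, for every initial state $x\notin\E$ and every $\tau>0$, the end-point map $f\mapsto x(\tau)$ of (\ref{eq}) has a surjective differential at $f=0\in L^\infty([0,\tau];\R^M)$.
\end{definition}

For a regular system, the inverse function theorem gives
\begin{equation}\label{inner}
\varphi_\tau(x)\in\inter R(x)\qquad\hbox{for all } x\notin\E,\ \tau>0 .
\end{equation}
This is the inner pair condition of \cite{CK}, required only away from equilibria. Since $B\ne0$, one can leave $\E$ by a small force. Hence $\inter R(x)\ne\emptyset$ for every $x$. Moreover, the flow map of a fixed control is a local diffeomorphism, so that
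\begin{equation}\label{inv}
y\in\inter R(x),\quad y\to y'\qquad\Longrightarrow\qquad y'\in\inter R(x).
\end{equation}

\begin{prop}\label{stop}
A regular system is $\delta$-controllable if and only if every state can be stopped.
\end{prop}

\proof The condition is clearly necessary. Assume that it holds. For $x=(q,v)$ put $x^*=(q,-v)$. If $x(t)$ solves (\ref{eq}) with control $f(t)$, then $x(T-t)^*$ solves it with control $f(T-t)$. Hence $x\to y$ implies $y^*\to x^*$.

Let $x\to y$. Choose states $a,a'$ at rest with $y\to a$ and $x^*\to a'$. Then $a'\to x\to y\to a$. Reversing this motion gives $a\to a'$, and so
$$y\to a\to a'\to x .$$
Thus $\to$ is an equivalence relation, with classes $R(x)$. Each class has an interior point, from which all of its points can be reached. By (\ref{inv}), each class is open. Since the state space is connected, there is only one class. \qed

\begin{lma}\label{kalman}
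Assume that at $z\in\E$ one has
\begin{equation}\label{K}
{\rm rank}\,\big[B,\ KB,\ \dots,\ K^{r-1}B\big]=r .
\end{equation}
Then every state in some neighborhood of $z$ can be stopped.
\end{lma}

\proof Linearize (\ref{eq}) at $z$, with zero initial data. The variation of $q$ has the form $\sum y_jX_j$, the variation of $v$ is $\dot y$, and
\begin{equation}\label{lin}
\ddot y=-Ky+Bf .
\end{equation}
By (\ref{K}) and Kalman's criterion, (\ref{lin}) is controllable. Hence there is an $r$-dimensional space of controls on which the map $f\mapsto v(1)$, for the initial state $z$, has an invertible differential at $0$. For initial states near $z$, the implicit function theorem gives a small control with $v(1)=0$. \qed

\begin{remark}{\rm
In a regular, $\delta$-controllable system the controls can be taken smooth. Indeed, join $x$ to $y$ by a motion $x\to x'\to\varphi_1(x')\to y$ whose middle part is free, with $x'\notin\E$. Approximate the first and last controls in $L^1$ by admissible controls in $\C_c^\infty$, integrating the last part backward from $y$. By regularity, a small control in $\C_c^\infty$ on the middle part closes the gap.}
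\end{remark}

\section{Equilibria which cannot be avoided}

The following notion involves only the free flow. It does not depend on $\pi$ or on $\delta$.

\begin{definition}
A {\em trap} is a closed, $G$-invariant set $C$ of states such that $\varphi_1(C\setminus\E)\subseteq\inter C$.
\end{definition}

\begin{lma}\label{min}
On a nonempty trap the energy attains its minimum, and every minimizer is an equilibrium.
\end{lma}

\proof The minimum exists because the sublevel sets of $H$ are compact modulo $G$. Suppose that a minimizer $y$ is not in $\E$. Then $\varphi_1(y)$ is a minimizer lying in the interior of the trap. It is therefore a critical point of $H$, and hence an equilibrium. This forces $y=\varphi_1(y)\in\E$, a contradiction. \qed

\begin{prop}\label{unavoid}
There is a countable set $\Z\subseteq\E$, independent of $\pi$ and $\delta$, which meets every trap with nonempty interior.
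\end{prop}

\proof Fix a state $x$ and consider the sets
\begin{equation}\label{fip}
C\cap\E\cap\{H\le H(x)\},
\end{equation}
where $C$ ranges over all traps containing $x$. They are closed, $G$-invariant, and compact modulo $G$. By Lemma \ref{min}, they are nonempty. A finite intersection of traps is a trap, so the family (\ref{fip}) is closed under finite intersections. By compactness, there is an equilibrium $z(x)$ which belongs to every trap containing $x$.

Let $(x_j)_{j\ge1}$ be a dense sequence of states, and put $\Z\doteq\{z(x_j)\,;\ j\ge1\}$. A trap with nonempty interior contains some $x_j$, and hence contains $z(x_j)$. \qed

We now return to the control system. For a state $x$, let
$$O(x)\doteq G\cdot\inter R(x),\qquad\qquad C(x)\doteq\overline{O(x)}.$$
By symmetry, if some state of $O(x)$ can be stopped, then $x$ can be stopped.

\begin{prop}\label{crit}
Let the system be regular. Then each $C(x)$ is a trap with nonempty interior. The system is $\delta$-controllable if and only if every $z\in\Z$ has a neighborhood consisting of states which can be stopped. In particular, if (\ref{K}) holds at every $z\in\Z$, then the system is controllable by small forces.
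\end{prop}

\proof The set $O(x)$ is open and nonempty. By (\ref{inv}), no admissible motion leaves it. By continuous dependence on the initial data, $R(y)\subseteq C(x)$ for every $y\in C(x)$. Together with (\ref{inner}), this shows that $C(x)$ is a trap.

By Proposition \ref{unavoid}, $C(x)$ contains some $z\in\Z$. Every neighborhood of $z$ meets $O(x)$. If all states near $z$ can be stopped, then so can $x$. The remaining assertions follow from Proposition \ref{stop} and Lemma \ref{kalman}. \qed

\section{Generic active constraints}

We shall use the following standard form of Thom's transversality theorem. Here $j^\ell w$ denotes the $\ell$-jet of a function $w$ on $\bQ$.

\begin{lma}\label{thom}
Let $P$ be a second countable manifold and let $\beta:P\to\bQ$ be smooth. Consider $J$ smooth scalar equations
\begin{equation}\label{jets}
F\big(p,\ j^\ell w(\beta(p))\big)=0 .
\end{equation}
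Assume that $J>\dim P$ and that, for each $p$, the map $F(p,\cdot)$ is a submersion into $\R^J$. Then, for generic $w$, (\ref{jets}) has no solution $p\in P$.
\end{lma}

\proof Cover $P$ by countably many compact sets $P_i$, each mapped by $\beta$ into a chart. Having no solution in $P_i$ is an open condition on $w$. To see that it is dense, replace $w$ by $w+\chi a$, where $a$ is a polynomial of degree $\le\ell$ in the chart and $\chi$ is a cutoff equal to $1$ near $\beta(P_i)$. The solutions $(p,a)$ with $p$ near $P_i$ form a manifold of smaller dimension than the space of polynomials. Hence, for almost every $a$, there is no solution in $P_i$. \qed

The same proof applies when $w$ is one component of a map into $\U$.

Along a free motion, the adjoint of the linearized equations is a linear system for a covector $(\xi,\eta)\in T_q^*\Q\times\R^r$. It can be written as
\begin{equation}\label{adj}
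\begin{aligned}
\dot\eta_i&=-\langle\xi,X_i\rangle+\sum_j\eta_j\,\frac{\partial\gamma_j}{\partial v_i}\,,\\
\frac d{dt}\langle\xi,Z\rangle&=\sum_i v_i\,\langle\xi,[X_i,Z]\rangle+\sum_j\eta_j\,Z(\gamma_j+X_jV),
\end{aligned}
\end{equation}
where $Z$ is an arbitrary vector field on $\Q$. We recall \cite{Mont} that a curve with $\dot q=\sum v_iX_i$ is a {\it singular curve} of $\Gamma$ if it carries a covector $\xi(t)\ne0$ such that
\begin{equation}\label{sing}
\langle\xi,X_i\rangle=0\quad\hbox{for all } i,\qquad\quad
\frac d{dt}\langle\xi,Z\rangle=\sum_i v_i\,\langle\xi,[X_i,Z]\rangle\quad\hbox{for all } Z.
\end{equation}
Our hypothesis on the free system is the following.

\begin{itemize}
\item[{\bf (S)}] No nonconstant arc of a free motion is a singular curve of $\Gamma$.
\end{itemize}

This holds for every $V$ if $\Gamma$ is a contact distribution. By Lemma \ref{genV} below, it holds for generic $V$ in all cases.

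\begin{lma}\label{genpi}
If {\rm (S)} holds, then the system is regular for generic $\pi$.
\end{lma}

\proof {\bf 1.} Suppose that the system is not regular. Then, along some nonconstant free arc, a nonzero solution of (\ref{adj}) annihilates the control directions. In particular,
$$\Phi\doteq\sum_i\eta_i\,X_iu^1$$
vanishes identically. Restrict to a subinterval on which $v\ne0$ and one frame can be used. If $\eta\equiv0$ there, then (\ref{adj}) reduces to (\ref{sing}), contrary to (S). So there is a time at which $v\ne0$ and $\eta\ne0$.

Let $L$ denote differentiation along the joint flow of the free equations and of (\ref{adj}). We have found a point of the manifold
$$P\doteq\{(q,v,\xi,\eta)\,;\ v\ne0,\ \eta\ne0\}$$
at which $L^j\Phi=0$ for all $j\ge0$.

{\bf 2.} Put $Y=\sum\eta_iX_i$. In local coordinates on $\bQ$, induction on $j$ gives
$$L^j\Phi=D^{j+1}u^1[\dot q,\dots,\dot q,Y]+\hbox{terms involving derivatives of $u^1$ of order $\le j$}.$$
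By assumption 2), the vectors $\dot q$ and $Y$ have nonzero projections on $\bQ$. A symmetric product of nonzero vectors is nonzero. Hence the first term is a nonzero linear function of $D^{j+1}u^1$. The equations $L^j\Phi=0$, $0\le j\le\dim P$, are thus triangular, and define a submersion in the jet of $u^1$. By Lemma \ref{thom}, for generic $\pi$ they have no solution, in any of the countably many frames. \qed

We are ready to prove the main result.

\begin{thm}\label{main}
Assume that {\rm (S)} holds and that $M\ge\mu$, with $\mu$ as in (\ref{mu}). Then, for generic active constraints $\pi$, the system is controllable by small forces.
\end{thm}

\proof Let $\Z$ be the countable set given by Proposition \ref{unavoid}, and fix $z\in\Z$. By the rational canonical form, $\R^r$ is a sum of at most $\mu$ cyclic subspaces for $K(z)$. If the columns of $B$ include generators of these subspaces, then (\ref{K}) holds. Hence (\ref{K}) holds for all $B$ outside a proper algebraic subset of $\R^{r\times M}$.

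The vectors $X_i$ have independent projections on $\bQ$. Therefore $B(z)$ can be varied freely by perturbing $\pi$, while $z$ and $K(z)$ stay fixed. It follows that (\ref{K}) holds at $z$ for an open dense set of maps $\pi$. For generic $\pi$ it holds at all points of $\Z$, and the system is regular by Lemma \ref{genpi}. We conclude by Proposition \ref{crit}. \qed

\section{Generic potentials}

\begin{lma}\label{genV}
For generic $V$, condition {\rm (S)} holds. Moreover, if $\pi$ is given, then the system is regular for generic $V$.
\end{lma}

\proof {\bf 1.} Suppose that a free arc with $v\ne0$ satisfies (\ref{sing}). We differentiate along brackets, as is usual for singular curves (see \cite{CJT}). Since $\xi\ne0$ and $\Gamma$ is bracket generating, there is an iterated bracket $Z$ of the frame, possibly of length one, such that $\langle\xi,Z\rangle\equiv0$ while
$$Y\doteq\sum_i\langle\xi,[X_i,Z]\rangle\,X_i$$
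is nonzero at some time. By (\ref{sing}), the function $\Phi_0\doteq v\cdot Y$ vanishes identically.

Let $L_0$ denote differentiation along the joint flow of the free equations and of the second equation in (\ref{sing}). Since $V$ enters only through $\dot v$, for $j\ge1$ one has
$$L_0^j\Phi_0=-D^jV[\dot q,\dots,\dot q,Y]+\hbox{terms involving derivatives of $V$ of order $<j$}.$$
As before, Lemma \ref{thom} applies, now on the manifold $\{(q,v,\xi)\,;\ v\ne0,\ Y\ne0\}$. There are countably many choices of the frame and of $Z$. Hence (S) is generic.

{\bf 2.} Let $\pi$ be given and let (S) hold. If the system is not regular, step 1 of Lemma \ref{genpi} gives a point of $P$ at which all $L^j\Phi$ vanish. By (\ref{adj}), $L\Phi$ is the sum of $-\sum b_i\langle\xi,X_i\rangle$ and a function of $(q,v,\eta)$, and does not involve $V$. With $Y=\sum\eta_iX_i$, further differentiation gives, for $j\ge2$,
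$$L^j\Phi=-D^jV[\dot q,\dots,\dot q,b,Y]+\hbox{terms involving derivatives of $V$ of order $<j$}.$$
The vectors $\dot q$, $b$, $Y$ are nonzero. By Lemma \ref{thom}, no such point exists for generic $V$. \qed

\begin{lma}\label{mult}
Let $m\ge2$ and $\bnu<m(m+1)/2$. Then $\mu<m$ for generic $V$.
\end{lma}

\proof {\bf 1.} We work on $\bQ$, and may assume $m\le r$. At an equilibrium, the covector $\lambda=dV(q)$ annihilates $\Gamma$. Split $K=S+A$ into its symmetric and antisymmetric parts. Then
$$A_{ij}=\tfrac12\langle\lambda,[X_j,X_i]\rangle$$
depends only on $(q,\lambda)$, while the linear map $j^2V\mapsto(dV,S)$ is onto.

In applying Lemma \ref{thom}, we always include $(q,\lambda)$ among the parameters and $dV(q)=\lambda$ among the equations. This contributes $\bnu$ more parameters than equations. It remains to count the other parameters and the independent linear equations imposed on $S$.

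{\bf 2.} Suppose that $K=\kappa I$ on an $m$-plane $W\subseteq\R^r$, with $\kappa$ real. The new parameters $(W,\kappa)$ are $m(r-m)+1$ in number. They determine the $W\times W$ and $W^\perp\times W$ blocks of $S$, which gives $m(m+1)/2+m(r-m)$ equations. The total excess of equations over parameters is
\begin{equation}\label{excess}
\tfrac12m(m+1)-1-\bnu .
\end{equation}
This is positive if $\bnu=0$.

If $\bnu\ge1$, we also use the fact that the $W\times W$ block $A_W$ of $A$ must vanish. We claim that the map $(q,\lambda,W)\mapsto A_W$ does not vanish to infinite order at any point. Indeed, it is polynomial in $\lambda$ and in affine coordinates of $W$. If it were flat at a point over $q_0$, then every derivative $\partial_q^\alpha A(q_0,\lambda)$ would vanish on an open set of $m$-planes, for all $\lambda$. Since $m\ge2$, all these derivatives would be zero. The brackets $[X_i,X_j]$, and hence all iterated brackets, would then be sections of $\Gamma$ up to vector fields flat at $q_0$. This contradicts the bracket generating property, and proves the claim.

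A zero of finite order of a smooth function $h$ lies on one of the hypersurfaces $\{\partial^\alpha h=0,\ d\,\partial^\alpha h\ne0\}$. Thus $(q,\lambda,W)$ can be restricted to countably many hypersurfaces. On each of them the excess (\ref{excess}) increases by one, and becomes positive.

{\bf 3.} Suppose that $a+i\omega$, with $\omega\ne0$, has geometric multiplicity $\ge m$. Then $K$ has an invariant real $2m$-plane $W$ on which $(K-aI)^2=-\omega^2I$. On $W$ write $K-aI=S'+A_W$, with $S'$ symmetric. Separating symmetric and antisymmetric parts, we find
$$-A_W^2=\omega^2I+(S')^2,\qquad\qquad S'A_W+A_WS'=0 .$$
Hence $A_W$ is invertible and $S'$ commutes with $A_W^2$. It follows that $S'$ anticommutes with the orthogonal complex structure $A_W(-A_W^2)^{-1/2}$. The symmetric maps with this property form a space of dimension $m(m+1)$, which depends smoothly on $(q,\lambda,W)$.

The new parameters $(W,a,S')$ are thus $2m(r-2m)+1+m(m+1)$ in number. They determine the $W\times W$ and $W^\perp\times W$ blocks of $S$, which gives $m(2m+1)+2m(r-2m)$ equations. The excess is $m^2-1-\bnu$. It is positive, because $m^2-1\ge m(m+1)/2$.

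By Lemma \ref{thom}, neither case occurs for generic $V$. \qed

Taking $m=M+1$, and combining these two lemmas with Theorem \ref{main}, we obtain a condition in which the number of degrees of freedom does not appear.

\begin{thm}\label{generic}
Assume that
$$\bnu\le\frac{M(M+3)}2 .$$
Then a generic potential $V$ has the following property: for generic active constraints $\pi$, the system is controllable by small forces. In particular, one active constraint suffices if $\bnu\le2$, and two suffice if $\bnu\le5$.
\end{thm}

In two important cases there is no need to perturb the active constraints.

\begin{thm}\label{given}
Let $\pi$ be given. Assume that either
\begin{itemize}
\item[(i)] $M>\bnu$, which is always true for a Chaplygin system, or
\item[(ii)] $N-\nu=1$.
\end{itemize}
Then, for generic $V$, the system is controllable by small forces.
\end{thm}

\proof By Lemma \ref{genV} we can assume that the system is regular. Let $D\doteq\Gamma\cap\ker D\pi=\ker B^T$. This distribution has rank $k=r-M=N-\nu$.

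{\bf 1.} Assume (i). If (\ref{K}) fails at an equilibrium, then some subspace $W\subseteq D$ of dimension $j\ge1$ is invariant under $K^T=S-A$. We count as in Lemma \ref{mult}. The choice of $W$ involves $j(k-j)$ parameters. Its invariance prescribes the $W^\perp\times W$ block of $S$, which gives $j(r-j)$ equations. The excess is $jM-\bnu>0$. Hence, for generic $V$, (\ref{K}) holds at all equilibria, and Proposition \ref{crit} applies.

{\bf 2.} Assume (ii), and let $X$ be a local unit section of $D$. Apply Lemma \ref{thom} to the equations $X^jV=0$, $1\le j\le\dim\bQ+1$. It shows that, for generic $V$, the function $XV$ does not vanish identically on any integral arc of $X$.

Suppose that a state $x$ cannot be stopped. Then no state of $O(x)$ can be stopped. Let $z=(q_0,0)$ minimize $H$ on the trap $C(x)$. By (\ref{lin}), a constant force $f$ acting for a short time $\tau$ changes $\dot u=B^Tv$, to first order in $f$, by $(\tau B^TB+O(\tau^3))f$. This matrix is invertible. By the implicit function theorem, states near $z$ can be steered to states near $z$ with $\dot u=0$. Hence $O(x)$ contains a sequence
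$$x_n=(q_n,\ p_nX(q_n)),\qquad\qquad\lim_{n\to\infty}x_n=z .$$
Here $p_n\ne0$. Passing to a subsequence and possibly reversing $X$, we assume $p_n>0$. Since $O(x)$ is open, by Sard's theorem we can adjust $p_n$ so that $H(x_n)$ is a regular value of the function $V_n(s)\doteq V((\exp sX)(q_n))$.

{\bf 3.} Starting from $x_n$, keep $u$ constant. The force needed is a smooth function of the state, and vanishes at $z$. The motion follows the integral curve of $X$, with
$$\tfrac12\dot s^2+V_n(s)=H(x_n).$$
So there is $\ell>0$ such that, for all large $n$, this motion is admissible as long as $0\le s\le\ell$. If $V_n$ took the regular value $H(x_n)$ on $[0,\ell]$, the motion would come to rest in finite time. This is excluded. Hence it covers the whole arc, and remains in $O(x)$.

Let $n\to\infty$. For each $s\in[0,\ell]$, we find in $C(x)$ a state with position $(\exp sX)(q_0)$ and energy $H(z)$. By Lemma \ref{min}, all these states are equilibria. Thus $XV$ vanishes on an integral arc of $X$, a contradiction. Every state can therefore be stopped, for every $\delta>0$, and Proposition \ref{stop} applies. \qed

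\section{One active constraint and arbitrarily many non holonomic constraints}

All restrictions on $M$ and $\nu$ can be dropped if the change in the force field $dV$ is only required to be uniformly small.

\begin{thm}\label{c1}
Let $\Q$ be compact and $G$ trivial. Let $\pi$ and $\delta>0$ be given, with any $M\ge1$. There is a set $\O\subseteq\C^\infty(\Q)$, open and dense in the $\C^1$ topology, such that the system is $\delta$-controllable for $\C^\infty$-generic $V\in\O$.
\end{thm}

For $\nu=0$ this follows from Theorem \ref{given}. We thus assume $\nu\ge1$, which implies $\dim\Q\ge3$. Let $\RR$ be the set of potentials for which the system is regular. It is residual by Lemma \ref{genV}.

As in \cite{Grasse}, we use the following consequence of Brouwer's theorem. If $h$ is a diffeomorphism of a closed ball onto a set of the same dimension, then all continuous maps uniformly close to $h$ cover a fixed neighborhood of the image of the center. By Gronwall's lemma, a $\C^1$-small change of $V$ produces a uniformly small change of the end-point maps below.

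\begin{lma}\label{groove}
Let $\Omega$ be a nonempty open set of states. The potentials for which some state of $\Omega$ can be stopped include a set $\O(\Omega)$ which is open and dense in the $\C^1$ topology.
\end{lma}

\proof Suppose that a control stops a state of $\Omega$. Its flow map is a local diffeomorphism. By the above remark, the same control stops some state of $\Omega$ for all $\C^1$-close potentials. So it suffices to prove density. Fix $V\in\RR$, $x_0\in\Omega$ and $\ve>0$. We shall brake the system along a short arc, using a narrow groove in the potential to keep it on this arc.

{\bf 1.} By Proposition \ref{crit} and Lemma \ref{min}, the closure of $R(x_0)$ contains an equilibrium $z$. Starting from $z$, the force $f=(\delta/2,0,\dots,0)$ gives $v(t)=t\delta b/2+O(t^2)$. By continuous dependence, $R(x_0)$ contains states $x_1=(q_1,v_1)$ arbitrarily close to $z$, with $v_1\ne0$ and with direction arbitrarily close to that of $b(z)$.

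Put $T\doteq|v_1|/\ve$. The free acceleration vanishes at $z$. Hence, as $x_1$ tends to $z$, the velocity of the free motion $(q^\circ,v^\circ)$ from $x_1$ changes only by $o(|v_1|)$ on $[0,2T]$. We can thus fix $x_1$ so that, on this interval,
\begin{equation}\label{est}
|v^\circ|<2\ve T,\qquad b\cdot v^\circ>\tfrac12|b(z)|\,|v^\circ|,\qquad|\nabla V(q^\circ)|<\ve .
\end{equation}
All this takes place in a neighborhood where $u^1$ can be regarded as real valued.

{\bf 2.} Let $\Sigma\subset\Q$ be the $\C^1$ path followed from $x_0$ to $x_1$. The states whose free orbit passes over $\Sigma$ form a $\C^1$ image of a manifold of dimension $r+2$. The state space has dimension $\ge r+3$, so they form a null set.

Apply small controls to $x_1$ for a very short time, so that $\dot u^1$ stays positive. By regularity, the resulting states fill a set with nonempty interior. Among them choose $x_2$ whose free motion avoids $\Sigma$ and still satisfies (\ref{est}) on $[0,2T]$. From now on $(q^\circ,v^\circ)$ denotes this motion. The coordinate $u^1$ increases strictly from $x_1$ onward. Hence $q^\circ(]0,2T])$ is an embedded arc, disjoint from the whole path followed from $x_0$ to $x_2$.

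{\bf 3.} Choose a smooth function $w$ on $[0,2T]$ with
$$w=1\hbox{ near }0,\qquad w>0\hbox{ on }[0,T[\,,\qquad w(T)=0,\qquad w'(T)<0,\qquad|w'|\le2/T .$$
The solution of $\dot\sigma=\sqrt{w(\sigma)}$, $\sigma(0)=0$, reaches $T$ in finite time. The motion $q^\circ(\sigma(t))$ thus starts at $x_2$ and ends at rest. It satisfies $\dot v=-\gamma-\nabla V+F(\sigma)$, where
$$F\doteq\tfrac12w'\,v^\circ+(1-w)\nabla V(q^\circ).$$
This function is smooth, vanishes near $\sigma=0$, and satisfies $|F|\le6\ve$. By (\ref{est}), we can write
$$F=f_1\,b+F^\perp,\qquad F^\perp\cdot v^\circ=0,\qquad |f_1|+|F^\perp|\le c\,\ve ,$$
with $c$ independent of $\ve$. For small $\ve$, the force $(f_1,0,\dots,0)$ is admissible.

Let $(\sigma,y)$ be Riemannian tubular coordinates around the arc, with $y$ normal to the arc at $q^\circ(\sigma)$. Define
$$\psi(\sigma,y)\doteq-\chi_1(\sigma)\,\chi_2(|y|/\theta)\ \g[F^\perp(\sigma),y].$$
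Here $\chi_1=1$ on $[0,T]$ and vanishes near $2T$, while $\chi_2$ is a fixed cutoff equal to $1$ near $0$. Then $-\nabla\psi=F^\perp$ on $q^\circ([0,T])$. For small $\theta$, the function $\psi$ is smooth on $\Q$, has $\C^1$ norm $O(\ve)$, and vanishes near the path from $x_0$ to $x_2$. With the potential $V+\psi$, the state $x_0$ is therefore steered to $x_2$ as before, and is then stopped. Since $\RR$ is dense, this proves the lemma. \qed

\noindent{\bf Proof of Theorem \ref{c1}.} Fix $V_0\in\RR$, and let $z$ be one of its equilibria. First leave $\E$ by a small force, and then use regularity. This gives a family of admissible controls, parametrized by a closed ball, whose end-point map from $z$ is a diffeomorphism onto a set with nonempty interior. Hence there are an open neighborhood $U_z$ of $z$ and a nonempty open set $\Omega_z$ with the following property. For all $V$ which are $\C^1$-close to $V_0$, every state of $U_z$ can be steered to every state of $\Omega_z$.

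Finitely many sets $U_{z_1},\dots,U_{z_p}$ cover the equilibria of $V_0$. There is a $\C^1$-open neighborhood ${\mathcal N}$ of $V_0$ on which the above property holds for all $z_i$, and on which these sets still cover all equilibria. By Lemma \ref{groove}, the set
$${\mathcal N}\cap\O(\Omega_{z_1})\cap\dots\cap\O(\Omega_{z_p})$$
is $\C^1$-open and has $V_0$ in its $\C^1$-closure. For $V$ in this set, every equilibrium has a neighborhood consisting of states which can be stopped. Let $\O$ be the union of these sets over all $V_0\in\RR$. For $V\in\O\cap\RR$, the system is $\delta$-controllable by Proposition \ref{crit}. \qed

\section{Two examples}

\subsection{The Roller Racer}

We use the model of \cite[Section 8.1]{BHR}. The coordinates are the position $(x,y)$, the heading $\theta$, and the steering angle $u$, which is the control. The distribution $\Gamma$ is spanned by
$$\partial_u\qquad\hbox{and}\qquad\rho\cos u\ e+\sin u\ \partial_\theta,\qquad\hbox{where}\quad e\doteq\cos\theta\,\partial_x+\sin\theta\,\partial_y,\quad\rho>0 .$$
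These two fields and their bracket span $\partial_u,\partial_\theta,e$. The bracket $[\partial_\theta,e]$ gives the remaining direction. Here $N=3$, $M=1$ and $\nu=2$.

Restrict the steering angle to $|u|<\pi/2$, and assume first that $V$ depends only on $u$. By the equations in \cite{BHR}, the forward momentum $p$ satisfies
$$\dot p=\alpha(u)\,p\,\dot u+\beta(u)\,\dot u^2,\qquad\hbox{with }\beta>0 .$$
Hence $p$ stays positive once it is positive, and the system is not controllable.

Now take $G={\mathbb Z}^2$, acting by translations. The confining potentials are those which are periodic in $(x,y)$ and tend uniformly to $+\infty$ as $|u|\to\pi/2$. By Theorem \ref{given}(ii), for a generic potential of this kind the Roller Racer can be steered between any two states by an arbitrarily small torque at the joint.

\subsection{The Chaplygin sleigh}

Consider a sleigh of unit mass on a flat two-dimensional torus. Its blade is at $(x,y)$, with heading $\theta$, and its center of mass lies at distance $a>0$ ahead of the blade. Let $I$ be the moment of inertia about the blade. Here $\Q$ is compact, and $\Gamma={\rm span}\{e,\partial_\theta\}$ is a contact distribution, so (S) holds. With forward speed $v$, angular velocity $\omega$, and active constraint $u=\theta$, the equations are
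\begin{equation}\label{sleigh}
\dot v=a\omega^2-eV,\qquad\qquad I\dot\omega=-av\omega-\partial_\theta V+f .
\end{equation}
Since $N-\nu=1$, this system is controllable by small forces for generic $V$.

This conclusion is not a consequence of recurrence. For any $V$, on every sufficiently high energy level one has $\dot v>0$ wherever $v=0$. The free flow crosses this hypersurface in one direction only, so an open set of states is wandering. Nor can the conclusion be improved to controllability in small time. By (\ref{sleigh}) one has $\dot v\ge-\max|eV|$, however large the force $f$ is.

Finally, let $V=0$. Then $K=0$ and $\mu=2$. Let $\pi$ be any scalar active constraint which is $\C^2$-close to $\theta$. Let $X$ be the unit section of $\Gamma\cap\ker D\pi$ close to $e$, and put $p=\g[\dot q,X]$. The control force annihilates $X$. Hence $\dot p$ is a quadratic form in $\dot q$, whose coefficients depend continuously on the 2-jet of $\pi$. By (\ref{sleigh}) and compactness, this form is positive on the line $\{p=0\}$. Therefore
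$$\dot p\ge-c\,|\dot q|\,|p|$$
for some constant $c$, and no state with $p>0$ can be stopped. Controllability thus fails for an open set of active constraints with $M=\mu-1$. The bound $M\ge\mu$ in Theorem \ref{main} cannot be lowered in general, and the genericity of $V$ cannot be dropped from Theorems \ref{generic} and \ref{given}.

\end{document}
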